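\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sB}{\mathsf B}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Iterated commutators with different multiplying functions]{A characterization of bounded iterated commutators with different multiplying functions}
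\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in every dimension, the pairs $b_1,b_2$ whose iterated commutators $[b_2,[b_1,R_j]]$ with the Riesz transforms are bounded on $L^2$. It is necessary and sufficient to test on one finite-dimensional space of functions, restricted to cubes. For the Hilbert transform this space has dimension at most four. We also disprove the Orlicz characterization conjectured by Hyt\"onen, Li and Oikari, and show that no bi-Lipschitz invariant condition can replace it.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutators $[b,R_j]$ with the Riesz transforms are all bounded on $L^2(\R^d)$ exactly when $b\in\mathrm{BMO}$. The iterated commutator $C_bT=[b_2,[b_1,T]]$ can be bounded even if $b_1$ or $b_2$ is not in BMO, and one asks for the correct joint condition. With $\psi_i=b_i-\ave{b_i}_Q$, put
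\[
S_p=\sup_Q\ave{|\psi_1|^p}_Q^{1/p}\ave{|\psi_2|^p}_Q^{1/p},\qquad T_p=\sup_Q\ave{|\psi_1\psi_2|^p}_Q^{1/p}.
\]
Hyt\"onen, Li and Oikari \cite{HLO} proved that
\begin{equation}\label{old}
S_2+T_2\lesssim\sum_{j=1}^d\|C_bR_j\|,\qquad \|C_bT\|\lesssim_\varepsilon S_{2+\varepsilon}+T_{2+\varepsilon}
\end{equation}
for Calder\'on--Zygmund operators $T$, and that neither estimate can be reversed. They weakened the sufficient condition to an Orlicz condition $S_{A,B}+T_C<\infty$, which they conjectured to be necessary for the Hilbert transform $H$. Further sufficient conditions are due to Hyt\"onen \cite{H23} and to Cruz-Uribe, Laukkarinen and Moen \cite{CLM}, and bilinear analogues to Wu \cite{Wu}. All of these involve a bump.

We close the gap in \eqref{old}. Assume only that $b_1,b_2,b_1b_2\in L^2_\loc(\R^d)$. Let $\cP_m$ consist of the functions $p_0+p_1\bar b_1+p_2\bar b_2+p_3\bar b_1\bar b_2$, where the $p_i$ are polynomials of degree at most $m$. Let $\tau_m(C_bT)$ be the best constant in
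\[
\|C_bT(1_Q\phi)\|_{L^2}\le\tau_m(C_bT)\|1_Q\phi\|_{L^2},\qquad Q\text{ a cube},\quad \phi\in\cP_m.
\]
If the kernel of $T$ has $d+2$ derivatives with the standard bounds, we show that
\begin{equation}\label{main1}
\|C_bT\|\lesssim S_2+T_2+\tau_d(C_bT)+\tau_d(C_bT^t),
\end{equation}
where $T^t$ is the transpose. For the Riesz transforms, and for $H$, we obtain
\begin{equation}\label{main2}
\sum_{j=1}^d\|C_bR_j\|\sim\sum_{j=1}^d\tau_d(C_bR_j),\qquad\qquad \|C_bH\|\sim\tau_0(C_bH).
\end{equation}
See Theorems \ref{upper} and \ref{hilbert}, which also cover commutators of any order. In the last section we disprove the conjecture of \cite{HLO}. We also show that a bi-Lipschitz change of variable can destroy the boundedness of $C_bH$, so that no condition on the size of the oscillations alone can be a characterization.

If $b_1b_2=0$, then $C_bT=-b_1Tb_2-b_2Tb_1$. Our problem therefore contains the two-weight problem for disjointly supported weights. For $H$, the scalar two-weight problem was solved in \cite{LSSU,La,H18}. In higher dimensions, testing theorems are known under energy conditions \cite{SSU}, for doubling measures \cite{ASU}, and when one measure lives on a curve \cite{LSSW}. For matrix measures, they are known for well localized dyadic operators \cite{BCTW}. Theorem \ref{upper} needs no such restriction. The price is that it tests on polynomials, normalized in the weighted $L^2$ norm. We do not know whether the polynomials can be omitted when $d\ge2$. We treat neither $p\ne2$ nor the Dini kernels allowed in \eqref{old}.

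The proof uses the good cubes of \cite{NTV03}, averaged as in \cite{H12}, and weighted Alpert projections \cite{RSW}. It also relies on the Bellman function and extrapolation argument behind the matrix Carleson embedding of Culiuc and Treil \cite{CT}. The new step is to compare dyadic projections with averages that have tails, and to bound the difference by a second embedding. This takes the place of the energy conditions.

\subsection*{Basic notation}
Implicit constants depend only on $d$, the number $n$ below, and the constants of the kernel. We write $(f,g)_Q=\int_Qf\bar g$ and $\|f\|_Q^2=(f,f)_Q$, and drop the subscript when $Q=\R^d$. For an operator, $\|\cdot\|$ is the norm on $L^2$. The average over $Q$ is $\ave f_Q$. The kernel of $R_j$ is $K_j(x,y)=(x_j-y_j)|x-y|^{-d-1}$, and $H=R_1$ for $d=1$.

\section{Necessary conditions}

It is convenient to work with the generalized commutators of \cite{H23}.

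\begin{definition}\label{def}
Let $T$ be bounded on $L^2(\R^d)$ and given, away from the support of its argument, by a kernel with
\[
|\partial_x^\alpha\partial_y^{\alpha'}K(x,y)|\lesssim|x-y|^{-d-|\alpha|-|\alpha'|},\qquad|\alpha|+|\alpha'|\le d+2.
\]
For $u,v\in L^2_\loc(\R^d;\C^n)$ put
\[
Xf=\sum_{i=1}^nu_iT(v_if),\qquad X^\dagger g=\sum_{i=1}^n\bar v_iT^*(\bar u_ig),\qquad\beta(x,y)=\sum_{i=1}^nu_i(x)v_i(y),
\]
\[
\cA=\sup_Q\Big(\frac1{|Q|^2}\int_Q\int_Q|\beta(x,y)|^2\,dy\,dx\Big)^{1/2}.
\]
Let $\cP_m$ and $\cP_m^\dagger$ be spanned by the functions $x^\alpha\bar v_i$ and $x^\alpha u_i$, respectively, with $|\alpha|\le m$. We call $1_Q\phi$, $\phi\in\cP_m$, a test function. The norm of $X$ on individual test functions is $\tau_m(X)=\sup\|X(1_Q\phi)\|/\|1_Q\phi\|$. We define $\tau_m(X^\dagger)$ likewise, using $\cP_m^\dagger$.
\end{definition}

Since $T$ has weak type $(1,1)$, $Xf$ is defined a.e.\ for compactly supported $f\in L^2$, and $\|X\|$ refers to such $f$. If $f_i\to f$ in $L^2(Q)$, then $Xf_i\to Xf$ locally in measure. By Fatou's lemma, it thus suffices to prove bounds on dense subspaces. We have $(Xf,g)=(f,X^\dagger g)$ when $f,g,vf,ug\in L_c^\infty$, and hence $\|X^\dagger\|=\|X\|$.

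The choice $u=(b_1b_2,-b_1,-b_2,1)$, $v=(1,b_2,b_1,b_1b_2)$ gives $X=C_bT$ and $X^\dagger g=\overline{C_bT^t\bar g}$. In this case $\tau_m(X^\dagger)=\tau_m(C_bT^t)$.

\begin{lemma}\label{AST}
For $X=C_bT$ we have $\cA\sim S_2+T_2$.
\end{lemma}
\begin{proof}
On $Q\times Q$,
\[
\beta(x,y)=[\psi_1\psi_2(x)+\psi_1\psi_2(y)]-[\psi_1(x)\psi_2(y)+\psi_2(x)\psi_1(y)].
\]
The brackets are orthogonal, as the second has mean zero in each variable. Their mean squares are $2\ave{|\psi_1\psi_2|^2}_Q+2|\ave{\psi_1\psi_2}_Q|^2$ and $2\ave{|\psi_1|^2}_Q\ave{|\psi_2|^2}_Q+2|\ave{\psi_1\bar\psi_2}_Q|^2$.
\end{proof}

Testing is trivially necessary. Freezing the kernel on distant cubes, as in \cite{H21}, shows that it already implies the lower bound in \eqref{old}.

\begin{theorem}\label{lower}
Let $X_j$ be the operator $X$ for $T=R_j$. Then $\cA\lesssim\sum_j\tau_0(X_j)$.
\end{theorem}
\begin{proof}
Let $I,I'$ be cubes of side $\ell$ with centres $c,c'$, where $\lambda\ell\le|c-c'|\le4\lambda\ell$ and $\lambda$ is large. For some $j$ we have $|K_j(c,c')|\gtrsim(\lambda\ell)^{-d}$, and then $|K_j/K_j(c,c')-1|\le C/\lambda$ on $I\times I'$. Put $a=\|\beta\|_{L^2(I\times I')}$.

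The operator $L^2(I')\to L^2(I)$ with kernel $\beta$ has rank at most $n$ and annihilates the orthogonal complement of $1_{I'}\cP_0$. It therefore maps some unit vector $\phi\in1_{I'}\cP_0$ to a function of norm at least $n^{-1/2}a$. Hence
\[
\tau_0(X_j)\ge\|X_j\phi\|_I\ge|K_j(c,c')|(n^{-1/2}-C/\lambda)a.
\]
Fixing $\lambda=\lambda(d,n)$, we get $a\lesssim|I|\sum_j\tau_0(X_j)$.

Up to a null set, $Q\times Q$ is the union of the maximal products $I\times I'$ of equally large dyadic subcubes of $Q$ with $|c-c'|\ge\lambda\ell$. These pairs are of the above type, and each $I$ has boundedly many partners. Since $\sum_{I\subset Q}|I|^2\le2|Q|^2$, the claim follows.
\end{proof}

\section{Sufficient conditions}

We begin with two finite-dimensional lemmas that adapt the method of \cite{CT}. All quadratic forms are nonnegative.

\begin{lemma}\label{extrap}
Let $M$ be a quadratic form on a Hilbert space of dimension at most $N$, with $M(\xi)\le C_0\|\xi\|^2$. Given $x$, let $x^s$ be the vector $\xi$ minimizing $\|x-\xi\|^2+sM(\xi)$. Then every quadratic form $\nu$ satisfies $\nu(x)\le C_{N,C_0}\sum_{s=1}^N\nu(x^s)$.
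\end{lemma}
\begin{proof}
Viewing $M$ as an operator, $x^s=(1+sM)^{-1}x$. By Cramer's rule, $\det(1+sM)x^s$ is a polynomial in $s$ of degree less than $N$. Its $N$th finite difference vanishes, so
\[
x=\sum_{s=1}^N(-1)^{s-1}\binom Ns\det(1+sM)\,x^s,
\]
and the coefficients are bounded.
\end{proof}

\begin{lemma}\label{tree}
Let each vertex $I$ of a locally finite tree with root $I_0$ carry a Hilbert space $\cH_I$ of dimension at most $N$, a vector $x_I\in\cH_I$, a quadratic form $\nu_I$ and a number $\eta_I\ge0$. For each child $I'$ of $I$, let $A_{I'}:\cH_I\to\cH_{I'}$ be linear. Assume the following.
\begin{enumerate}
\item[(i)] $\sum_{I'}\|x_{I'}-A_{I'}\xi\|^2\le\|x_I-\xi\|^2+\eta_I$ for all $I$ and $\xi\in\cH_I$.
\item[(ii)] For all $S$ and $\xi\in\cH_S$, define $\xi_S=\xi$ and $\xi_{I'}=A_{I'}\xi_I$ on the subtree rooted at $S$. Then $M_S(\xi):=\sum_I\nu_I(\xi_I)\le C_0\|\xi\|^2$.
\end{enumerate}
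Then $\sum_I\nu_I(x_I)\le C_{N,C_0}(\|x_{I_0}\|^2+\sum_I\eta_I)$.
\end{lemma}
\begin{proof}
Let $m_I$ be the minimum of $\|x_I-\xi\|^2+sM_I(\xi)$, attained at $x_I^s$. We have $M_I(\xi)=\nu_I(\xi)+\sum_{I'}M_{I'}(A_{I'}\xi)$. Using $A_{I'}x_I^s$ as a competitor for $m_{I'}$ gives
\[
\sum_{I'}m_{I'}\le m_I+\eta_I-s\nu_I(x_I^s).
\]
Thus $s\sum_I\nu_I(x_I^s)\le\|x_{I_0}\|^2+\sum_I\eta_I$, and Lemma \ref{extrap} applies.
\end{proof}

\subsection*{Dyadic projections}
Write $\cP=\cP_d$ and $\cP^\dagger=\cP_d^\dagger$, and normalize $\cA+\tau_d(X)+\tau_d(X^\dagger)\le1$. Fix a dyadic system $\cD$. A cube $I\in\cD$ has side $\ell(I)=2^{-k(I)}$, children $I'$, ancestors $I^{(j)}$ and parent $\hat I$. We put $\ch^j(Q)=\{I:I^{(j)}=Q\}$.

Let $\sP_I$ and $\sP_I^\dagger$ be the orthogonal projections of $L^2$ onto $1_I\cP$ and $1_I\cP^\dagger$, and set
\[
\sE_k=\sum_{k(I)=k}\sP_I,\quad\sE_k^\dagger=\sum_{k(I)=k}\sP^\dagger_I,\quad D_I=\sum_{I'}\sP_{I'}-\sP_I,\quad D^\dagger_I=\sum_{I'}\sP^\dagger_{I'}-\sP^\dagger_I.
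\]
The $D_I$ are mutually orthogonal projections, as are the $D_I^\dagger$. Put
\[
\gamma=\frac1{8(d+1)},\qquad\kappa=2^{-d-3/4},\qquad\theta=2^{-2d-1},
\]
and note that $\kappa^2=2^{-1/2}\theta$. Fix $r$ with $\sum_{j\ge r}4d\,2^{-\gamma j}\le\frac12$. A cube $J$ is \emph{good} if $\operatorname{dist}(J,\partial J^{(j)})\ge2^{-\gamma j}\ell(J^{(j)})$ for all $j\ge r$. Let $\Lambda_I$ be the sum of the $D_J^\dagger$ over the good $J\in\ch^r(I)$. Then
\begin{equation}\label{bessel}
\sum_{I\subset Q}\|\Lambda_IF\|^2\le\|F\|_Q^2.
\end{equation}

\begin{lemma}\label{kernel}
Let $I\in\ch^j(Q)$, $j\ge0$, and let $L$ be a sibling of $Q$. There is a function $\rho$ on $I\times L$ with $|\rho|+\ell(L)|\nabla_y\rho|\lesssim1$ such that all $h\in L^2(L)$ satisfy
\begin{equation}\label{k1}
\|\Lambda_IXh\|^2\le\frac{\kappa^{2j}}{|L|^2}\int_I\Big|\int_L\rho(x,y)\beta(x,y)h(y)\,dy\Big|^2dx.
\end{equation}
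Consequently,
\begin{equation}\label{k2}
\sum_{I\in\ch^j(Q)}\|\Lambda_IXh\|^2\lesssim\kappa^{2j}\|h\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $J\in\ch^r(I)$ be good, so that $\operatorname{dist}(J,L)\gtrsim2^{-\gamma j}\ell(L)$. For $x\in J$, subtract from $K(x,y)$ its Taylor polynomial of degree $d$ in $x$ at the centre of $J$. This changes $1_JXh$ by an element of $1_J\cP^\dagger$, which $D_J^\dagger$ annihilates. The remainder, and $\ell(L)$ times its gradient in $y$, are bounded by a constant times
\[
2^{-j(d+1)}2^{\gamma j(2d+2)}|L|^{-1}=\kappa^j|L|^{-1}.
\]
This gives \eqref{k1}, with $\rho=0$ outside the good cubes. Cauchy--Schwarz and the bound $\cA\le1$ on $\hat Q$ give \eqref{k2}.
\end{proof}

The main estimate is the following.

\begin{proposition}\label{key}
If $I_0\in\cD$ and $f\in L^2(I_0)$, then $\sum_{I\subset I_0}\|\Lambda_IX\sE_{k(I)}f\|^2\lesssim\|f\|^2$.
\end{proposition}

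\subsection*{Averages with tails}
Until Proposition \ref{key} is proved, all cubes are dyadic subcubes of $I_0$, and terms referring to larger cubes are zero. We regard $\cP$ as a subspace of $L^2(I_0)$, with the inner products and norms
\[
[p,p']_I=\sum_{j\ge0}\theta^j(p,p')_{I^{(j)}},\qquad[p]_I^2=[p,p]_I.
\]
For $\xi\in\cH_I:=1_I\cP\subset L^2(I)$, define $G_I\xi\in\cP$ by $[G_I\xi,p]_I=(\xi,p)_I$ for all $p\in\cP$. Expanding the square gives
\begin{equation}\label{contr}
\|\xi-1_IG_I\xi\|^2\le\|\xi\|^2-[G_I\xi]_I^2.
\end{equation}

Now fix a cube $S\subset I_0$ and $f\in L^2(S)$. Put $f^Q=f$ if $Q\subset S$, and $f^Q=0$ otherwise. Let $q_I$ be the element $p\in\cP$ minimizing
\[
\sum_{j\ge0}\theta^j\|f^{I^{(j)}}-p\|_{I^{(j)}}^2,
\]
and put $\delta_I=q_I-q_{\hat I}$. Both $q_I$ and $\delta_I$ vanish unless $I\subset S$. For $I\subset S$ set
\[
x_I=\sP_If-1_Iq_{\hat I},\qquad e_I=\sP_If-1_Iq_I.
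\]
Up to a constant, the functional above equals $\|f-p\|_I^2+\theta[p-q_{\hat I}]_{\hat I}^2$. Its normal equation reads $[\delta_I,p]_I=(f-q_{\hat I},p)_I$. Therefore
\begin{equation}\label{system}
\delta_I=G_Ix_I,\qquad e_I=x_I-1_IG_Ix_I,\qquad x_{I'}=1_{I'}(e_I+D_If),\qquad x_S=\sP_Sf.
\end{equation}
Since $D_If\perp\cH_I$, \eqref{contr} yields $\sum_{I'}\|x_{I'}\|^2\le\|x_I\|^2-[\delta_I]_I^2+\|D_If\|^2$. Summing this, and using the normal equation once more, we obtain
\begin{equation}\label{energy}
\sum_I[\delta_I]_I^2\le\|f\|^2,\qquad|(f-q_I,p)_I|\le[\delta_I]_I[p]_I\quad(I\subset S,\ p\in\cP).
\end{equation}
For $I\subset S$ we decompose
\begin{equation}\label{dec}
\sE_{k(I)}f=q_I+h_I+e_I,\qquad h_I=1_{I_0\setminus I}(\sE_{k(I)}f-q_I),
\end{equation}
and treat the three terms in turn.

\begin{lemma}\label{para}
We have $\sum_{I\subset S}\|\Lambda_IXq_I\|^2\lesssim\|f\|^2$.
\end{lemma}
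\begin{proof}
Define quadratic forms on $\cP$ by
\[
\nu_I(p)=\|\Lambda_IXp\|^2,\qquad N_Q=\sum_{I\subset Q}\nu_I,\qquad M_I=\sum_{j\ge0}\theta^jN_{I^{(j)}}.
\]
Split $I_0$ into $Q$ and the siblings of the cubes $Q^{(j)}$, $j\ge0$. Use \eqref{bessel} and testing for $1_Qp$, and \eqref{k2} for the other pieces. This gives $N_Q(p)^{1/2}\lesssim\sum_j\kappa^j\|p\|_{Q^{(j)}}$. By Cauchy--Schwarz,
\[
N_Q(p)\lesssim\sum_j(2^{-1/4}\theta)^j\|p\|^2_{Q^{(j)}},\qquad\text{and so}\qquad M_I(p)\lesssim[p]_I^2.
\]

For $s>0$ let $c_Q(p)=\|f^Q-p\|_Q^2+sN_Q(p)$ and $\mathcal C_I=\sum_j\theta^jc_{I^{(j)}}=c_I+\theta\mathcal C_{\hat I}$. Up to a constant, $\mathcal C_I(p)=[p-q_I]_I^2+sM_I(p)$. Its minimum $m_I$ is thus attained at the vector $q_I^s$ of Lemma \ref{extrap}. For $I\subset S$ we have $\sum_{I'}c_{I'}=c_I-s\nu_I$, whence
\[
\sum_{I'}\mathcal C_{I'}=(1+2^d\theta)\mathcal C_I-\theta\mathcal C_{\hat I}-s\nu_I.
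\]
Evaluating at $q_I^s$, we find
\[
\sum_{I'}(m_{I'}-\theta m_I)\le(m_I-\theta m_{\hat I})-s\nu_I(q_I^s).
\]
The differences $m_I-\theta m_{\hat I}$ are nonnegative, because $\mathcal C_I\ge\theta\mathcal C_{\hat I}$. Hence
\[
s\sum_{I\subset S}\nu_I(q_I^s)\le m_S\le\mathcal C_S(0)=\|f\|^2,
\]
and Lemma \ref{extrap} finishes the proof.
\end{proof}

\begin{lemma}\label{far}
We have $\sum_{I\subset S}\|\Lambda_IXh_I\|^2\lesssim\|f\|^2$.
\end{lemma}
\begin{proof}
Let $\epsilon_R^2=[\delta_R]_R^2+\|D_Rf\|^2$ for $R\subset S$, and $\epsilon_R=0$ otherwise. Put
\[
\epsilon_{L,i}^2=\sum_{R\in\ch^i(L)}\epsilon_R^2,\qquad\zeta_L=\sum_{i\ge0}2^{-i}\epsilon_{L,i}.
\]
By \eqref{energy}, $\sum_L\epsilon_{L,i}^2\le2\|f\|^2$ for each $i$, and so $\sum_L\zeta_L^2\lesssim\|f\|^2$.

Let $L$ be contained in $S$ or disjoint from it, let $k\ge k(L)$, and let $|\rho|+\ell(L)|\nabla\rho|\lesssim1$ on $L$. We claim that
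\begin{equation}\label{square}
|(\rho\,(\sE_kf-q_L),p)_L|\lesssim\zeta_L[p]_L,\qquad p\in\cP.
\end{equation}
The left side vanishes if $L\cap S=\emptyset$, so let $L\subset S$. For $R\in\ch^i(L)$ write
\[
(\sE_kf-q_L,p)_R=(f-q_R,p)_R+(q_R-q_L,p)_R+(\sE_kf-\sE_{k(R)}f,p)_R.
\]
To the first term apply \eqref{energy}, noting that $\sum_{R\in\ch^i(L)}[p]_R^2\le2[p]_L^2$ since $2^d\theta\le\frac12$. In the second, $q_R-q_L$ is a sum of terms $\delta_{R_1}$ with $R\subset R_1\subsetneq L$. The third vanishes if $k\ge k(R)$. Otherwise $\sE_{k(R)}f-\sE_kf$ is, on $R$, a sum of terms $D_{R_1}f$ with $R\subsetneq R_1\subset L$. By Cauchy--Schwarz in each generation,
\[
\sum_{R\in\ch^i(L)}|(\sE_kf-q_L,p)_R|\lesssim[p]_L\sum_{l\le i}\epsilon_{L,l}.
\]
Now $\rho=\sum_i\rho_i$, where $\rho_i$ is constant on the cubes of $\ch^i(L)$ and $|\rho_i|\lesssim2^{-i}$. This proves \eqref{square}.

Next let $I\subset S$, let $Q=I^{(j)}$, and let $L$ be a sibling of $Q$. We have $q_L-q_I=\delta_L-\sum_{i\le j}\delta_{I^{(i)}}$ and $\|p\|_L\le\theta^{-(j+1)/2}[p]_{I^{(i)}}$ for $i\le j$. Hence
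\[
\|q_L-q_I\|_L\lesssim\epsilon_L+\theta^{-j/2}\sum_{i\le j}\epsilon_{Q,i}.
\]
Insert this and \eqref{square} into \eqref{k1}, with $p=\overline{\beta(x,\cdot)}\in\cP$. We get
\[
\|\Lambda_IX(1_Lh_I)\|^2\lesssim\Big(\frac{\kappa^2}\theta\Big)^j\Big(\zeta_L+\sum_{i\le j}\epsilon_{Q,i}\Big)^2\frac1{|L|^2}\int_I\big[\overline{\beta(x,\cdot)}\big]_L^2\,dx.
\]
Both $Q$ and $L^{(i)}$ lie in the cube $L^{(i+1)}$ of the full system $\cD$. Therefore
\[
\frac1{|L|^2}\int_Q\big[\overline{\beta(x,\cdot)}\big]_L^2\,dx\le\sum_i\theta^i2^{2d(i+1)}\cA^2\lesssim1.
\]
For fixed $j$, the sum over $I\in\ch^j(Q)$ with $I\subset S$, and then over $Q$ and $L$, is thus at most $C2^{-j/2}(j+1)^2\|f\|^2$. Minkowski's inequality in $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $S=I_0$. By \eqref{dec} and Lemmas \ref{para} and \ref{far}, it remains to bound $\sum_I\|\Lambda_IXe_I\|^2$. We apply Lemma \ref{tree} with
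\[
A_{I'}\xi=1_{I'}(\xi-G_I\xi),\qquad\nu_I(\xi)=\|\Lambda_IX(\xi-1_IG_I\xi)\|^2,\qquad\eta_I=\|D_If\|^2.
\]
Then $\nu_I(x_I)=\|\Lambda_IXe_I\|^2$. Condition (i) follows from \eqref{contr}, \eqref{system} and $D_If\perp\cH_I$.

For (ii), let $S$ be arbitrary and $\xi\in\cH_S$, and repeat the construction with this $S$ and with $f=\xi$. The maps $G_I$ do not depend on $S$ or $f$, and $D_I\xi=0$ for $I\subset S$. By \eqref{system}, the resulting vectors $x_I$ are exactly the $\xi_I$ of (ii). Also $\sE_{k(I)}\xi=\xi$, so \eqref{dec} reads $e_I=\xi-q_I-h_I$. By \eqref{bessel} and Lemmas \ref{para} and \ref{far},
\[
M_S(\xi)=\sum_{I\subset S}\|\Lambda_IXe_I\|^2\lesssim\|X\xi\|_S^2+\|\xi\|^2\lesssim\|\xi\|^2,
\]
since $\xi$ is a test function. Finally, $\|x_{I_0}\|^2+\sum_I\eta_I\le\|f\|^2$.
\end{proof}

\subsection*{The upper bound}
The next lemma is needed only because $u,v$ are merely in $L^2_\loc$. For $u,v\in L^4_\loc$ it is immediate.

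\begin{lemma}\label{dual}
If $f$ and $g$ are finite sums of test functions for $X$ and $X^\dagger$, respectively, on standard dyadic cubes, then $\Omega(f,g):=(Xf,g)-(f,X^\dagger g)=0$.
\end{lemma}
\begin{proof}
By Fubini's theorem, $\Omega$ vanishes when the supports are separated. Hence, for large $k$, $\Omega(f,g)=\int\omega_k$, where on each dyadic cube $Q$ of generation $k$
\[
\omega_k=|Q|^{-1}\sum_{Q_1\subset3Q,\ k(Q_1)=k}\Omega(1_{Q_1}f,1_Qg).
\]
Testing gives $|\omega_k|\lesssim\ave{|f|^2}_{3Q}+\ave{|g|^2}_Q$ on $Q$, and this majorant converges in $L^1$. It therefore suffices to show that $\omega_k(x)\to0$ at every common $L^2$ Lebesgue point $x$ of $u,v,f,g$.

Let $Q\ni x$ shrink. By the weak $(1,1)$ bound for $T$, the function
\[
X(1_{Q_1}f)-\beta(x,x)f(x)T1_{Q_1}
\]
tends to zero in normalized measure on $Q$. By testing, its mean square on $Q$ stays bounded, so its mean modulus tends to zero. Thus
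\[
(X(1_{Q_1}f),1_Qg)=\beta(x,x)f(x)\overline{g(x)}(T1_{Q_1},1_Q)+o(|Q|).
\]
The same argument gives the same formula for $(1_{Q_1}f,X^\dagger(1_Qg))$.
\end{proof}

\begin{theorem}\label{upper}
In the setting of Definition \ref{def},
\[
\|X\|\lesssim\cA+\tau_d(X)+\tau_d(X^\dagger).
\]
In particular, \eqref{main1} and the first equivalence in \eqref{main2} hold.
\end{theorem}
\begin{proof}
Let $f,g$ be as in Lemma \ref{dual}, built on standard cubes of generation $k_1$. Choose $k_0<k_1$ so that the union of their supports has diameter less than $2^{-k_0}$. Form a random dyadic system by shifting the standard cubes of each generation $k<k_1$ by $\sum_{k<l\le k_1}2^{-l}\omega_l$, with independent uniform $\omega_l\in\{0,1\}^d$. By telescoping and Lemma \ref{dual},
\[
(Xf,g)=(X\sE_{k_0}f,\sE_{k_0}^\dagger g)+\sum_{k=k_0}^{k_1-1}\sum_{k(J)=k}\big[(X\sE_{k+1}f,D_J^\dagger g)+(D_Jf,X^\dagger\sE_k^\dagger g)\big].
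\]
The first term is $O(\|f\|\|g\|)$, since $\sE_{k_0}f$ is a sum of at most $2^d$ test functions.

For the shift $J$ of a given standard cube of generation $k$, the bracket depends only on the $\omega_l$ with $l>k$. The goodness of $J$ depends only on those with $l\le k$. Its probability is the same for all $J$, and is at least $\frac12$ by the choice of $r$. Taking expectations, we may thus restrict the sum to good $J$, at the cost of a factor at most $2$.

Almost surely some $I_0$ with $k(I_0)\le k_0-r$ contains both supports. By Cauchy--Schwarz, the good terms involving $X$ sum to at most
\[
\Big(\sum_{I\subset I_0}\|\Lambda_IX\sE_{k(I)+r+1}f\|^2\Big)^{1/2}\|g\|.
\]
Write $\sE_{k+r+1}f=\sE_kf+f_k$, so that $\sum_k\|f_k\|^2\le(r+1)\|f\|^2$. Proposition \ref{key} handles $\sE_kf$. If $k(I)=k$, then $1_If_k$ is a sum of boundedly many disjointly supported test functions, and $\|X(1_If_k)\|\lesssim\|f_k\|_I$. The part of $f_k$ outside $I$ is covered by \eqref{k2} and Minkowski's inequality in $j$. Altogether $\sum_{k(I)=k}\|\Lambda_IXf_k\|^2\lesssim\|f_k\|^2$. The terms involving $X^\dagger$ are estimated in the same way.

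We have shown that $|(Xf,g)|\lesssim\|f\|\|g\|$. The admissible $g$ are dense in $L^2(\{u\ne0\})$, and $Xf$ vanishes where $u=0$. Hence $\|Xf\|\lesssim\|f\|$. Likewise the admissible $f$ supported in a dyadic cube $Q$ are dense in $L^2(Q\cap\{v\ne0\})$, which gives the bound for $\|X\|$. The remaining claims follow from Lemma \ref{AST}, Theorem \ref{lower} and $R_j^t=-R_j$.
\end{proof}

\begin{remark}
Theorem \ref{upper} remains true if $\tau_d$ is defined with $\|X(1_Q\phi)\|_{3Q}$. Indeed, the proof uses the testing bound only on fixed dilates of $Q$, and outside $3Q$ this bound follows from $\cA$ and the size of $K$.
\end{remark}

\begin{remark}
A commutator with $l$ multiplying functions has the form $X$ with $n=2^l$, the $v_i$ being the products of subsets of the functions. Taking instead $n=1$, $u=w^{1/2}$ and $v=\sigma^{1/2}$ gives a two-weight theorem for arbitrary weights $\sigma,w$.
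\end{remark}

\section{Sufficient conditions for the Hilbert transform}

For $T=H$ the polynomials can be removed. We transplant the argument for Haar multipliers \cite{NTV99,BCTW} to harmonic extensions, which were used for the two-weight problem in \cite{NV}.

Normalize $\tau_0(X)+\tau_0(X^\dagger)\le1$. Restricting $u$ and $v$ to an interval does not increase these constants, so we may assume that they have compact support. Choosing $n$ minimal, we may also assume that the $u_i$ are linearly independent, and so are the $v_i$.

The first lemma is a Hardy inequality for degenerate kernels; compare \cite{Ry}.

\begin{lemma}\label{hardy}
Let $G$ be a bounded operator on $L^2$ of rank at most $n$. Let the sets $E_j$ increase, and let the sets $F_j$ be disjoint. Then
\[
\Big\|\sum_{j\ge0}1_{F_j}G1_{E_j}\Big\|\lesssim\sup_j\|1_{\bigcup_{i\ge j}F_i}G1_{E_j}\|.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{tree} to the path $0,1,2,\dots$. Let $\cH_j=1_{E_j}\operatorname{ran}G^*$, let $A_j$ be the orthogonal projection onto $\cH_j$, and put $x_j=A_jf$, $\eta_j=\|f\|^2_{E_{j+1}\setminus E_j}$ and $\nu_j(\xi)=\|G\xi\|_{F_j}^2$. Then (i) holds because $x_{j+1}=A_{j+1}(x_j+1_{E_{j+1}\setminus E_j}f)$. Condition (ii) holds because $GA_j=G1_{E_j}$, so that $G\xi_i=G\xi$ along the path.
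\end{proof}

\begin{lemma}\label{resolvent}
If $z\in\C\setminus\R$, $\phi\in\cP_0$ and $f(y)=\phi(y)/(y-z)$, then $\|Xf\|\lesssim\|f\|$.
\end{lemma}
\begin{proof}
By an affine change of variable, let $z=\pm i$. Put $I_j=[-2^j,2^j]$, $F_0=I_0$ and $F_j=I_j\setminus I_{j-1}$. Let $\sB$ have kernel $\beta$, and let $x$ also denote multiplication by the variable. Then $xX-Xx=\sB$.

Since $x1_{I_j}=-2^j1_{I_j}+\int_{I_j}1_{[t,2^j]}\,dt$, testing gives $\|X(x1_{I_j}\phi)\|\lesssim2^j\|\phi\|_{I_j}$. As $\sB1_{I_j}$ annihilates the orthogonal complement of $1_{I_j}\cP_0$, we deduce that
\begin{equation}\label{tail}
\|(2^j+|x|)^{-1}\sB1_{I_j}\|\lesssim1.
\end{equation}
The same holds for $\sB^*$. On $F_j$ write
\[
Xf=\frac{X(1_{I_{j+1}}\phi)}{x-z}+\frac{\sB(1_{I_{j+1}}f)}{x-z}+X(1_{I_{j+1}^c}f).
\]
The first terms contribute at most $C\sum_j4^{-j}\|\phi\|^2_{I_{j+1}}\lesssim\|f\|^2$. The second terms are controlled by Lemma \ref{hardy} and \eqref{tail}. Expanding $1/(x-y)$ in a geometric series, we see that the third terms define the operator
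\[
-\sum_{l\ge0}\sum_{j\ge2}1_{I_{j-2}}x^l\sB x^{-l-1}1_{F_j}.
\]
By Lemma \ref{hardy} and \eqref{tail} for $\sB^*$, the adjoint of the $l$th inner sum has norm $O(2^{-l})$.
\end{proof}

View $u,v$ as columns, and put $V=vv^*$ and $W=\bar uu^t$. Let $\omega_z$ be harmonic measure for the upper half-plane. We identify an integrable function $h$ with its Poisson extension, and write $\tilde h$ for the conjugate Poisson integral, which has boundary values $Hh/\pi$. The matrices $V(z)$ and $W(z)$ are positive definite.

Apply Lemma \ref{resolvent} to $\phi=v^*e$, $e\in\C^n$, at $z$ and at $\bar z$. It states that
\[
\int|W^{1/2}(\tilde V-\tilde V(z)\pm iV(z))e|^2d\omega_z\lesssim(V(z)e,e).
\]
By the parallelogram law,
\begin{equation}\label{poisson}
\int|W^{1/2}(\tilde V-\tilde V(z))e|^2d\omega_z\lesssim(V(z)e,e),\qquad\|W(z)^{1/2}V(z)^{1/2}\|\lesssim1.
\end{equation}

Let $D$ be a closed disc in the open half-plane, with harmonic measure $\omega_z^D$. Then \eqref{poisson} also holds with $\omega_z^D$ in place of $\omega_z$. Indeed, for $\zeta\in\partial D$, \eqref{poisson} at $\zeta$ gives
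\[
|W(\zeta)^{1/2}(\tilde V(\zeta)-\tilde V(z))e|^2\lesssim\int|W^{1/2}(\tilde V-\tilde V(z))e|^2d\omega_\zeta+(V(\zeta)e,e).
\]
Now integrate, using $\int\omega_\zeta\,d\omega_z^D(\zeta)=\omega_z$. All of this remains true with $V$ and $W$ interchanged.

\begin{lemma}\label{disc}
Let $h$ be the Poisson extension of a function in $L^1(\R;\C^n)$, and let $z_0$ be an interior point of $D$. With $\omega=\omega_{z_0}^D$,
\[
\int|W^{1/2}(\tilde h-\tilde h(z_0))|^2d\omega\lesssim\int(V^{-1}h,h)\,d\omega.
\]
\end{lemma}
\begin{proof}
Green's formula reads $\int F\,d\omega-F(z_0)=\int_D\frac12\Delta F\,d\mu$, with a positive measure $\mu$. Let $P$ denote harmonic extension from $\partial D$, and let $k=P[W(\tilde h-\tilde h(z_0))]$. Put $\ff=V^{-1}h$ and $\bg=W^{-1}k$, and let
\[
a^2=\int(V\ff,\ff)\,d\omega,\qquad b^2=\int(W\bg,\bg)\,d\omega=\int(\nabla\tilde h,\nabla k)\,d\mu.
\]
It suffices to prove that $b^2\lesssim ab$.

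If $N$ is a smooth positive definite matrix function and $N\xi$ is harmonic, then $\frac12(\Delta N)\xi+\nabla N\cdot\nabla\xi+\frac12N\Delta\xi=0$. Consequently,
\begin{equation}\label{lap}
\tfrac12\Delta(N\xi,\xi)=|N^{1/2}\nabla\xi|^2-\tfrac12((\Delta N)\xi,\xi).
\end{equation}
In particular, $|V^{1/2}\ff|^2(z_0)+\int|V^{1/2}\nabla\ff|^2d\mu=a^2$, and similarly for $\bg$.

We have $\nabla\tilde h=\nabla^\perp h$, where $\nabla^\perp=(-\partial_2,\partial_1)$, and likewise for $V$ and $W$. Hence $W\tilde V+\tilde WV$ is harmonic, and we may define
\[
\Gamma=P[W\tilde V]-W\tilde V=\tilde WV-P[\tilde WV],
\]
\[
\Phi=W^{-1}P[W\tilde V]=\tilde V+W^{-1}\Gamma,\qquad\Psi=V^{-1}P[V\tilde W]=\tilde W-V^{-1}\Gamma^*.
\]
In the next two identities each gradient acts on one factor only. The product rule gives
\begin{align*}
(\nabla\tilde h,\nabla k)&=(\nabla W\cdot\nabla\tilde V\,\ff,\bg)+(W\nabla\tilde V\,\ff,\nabla\bg)\\
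&\quad-(V\nabla\ff,\nabla\tilde W\,\bg)+(WV\nabla^\perp\ff,\nabla\bg).
\end{align*}
Using $\frac12\Delta\Gamma=-\nabla W\cdot\nabla\tilde V$, $\frac12\Delta\ff=-V^{-1}\nabla V\cdot\nabla\ff$ and $\frac12\Delta\bg=-W^{-1}\nabla W\cdot\nabla\bg$, we also get
\begin{align*}
\tfrac12\Delta(\Gamma\ff,\bg)&=-(\nabla W\cdot\nabla\tilde V\,\ff,\bg)+(W\nabla(W^{-1}\Gamma)\ff,\nabla\bg)\\
&\quad+(V\nabla\ff,\nabla(V^{-1}\Gamma^*)\bg)+(\Gamma\nabla\ff,\nabla\bg).
\end{align*}
Add these and integrate. Since $\Gamma=0$ on $\partial D$,
\begin{equation}\label{green}
\begin{split}
b^2&=(\Gamma\ff,\bg)(z_0)+\int(\Gamma\nabla\ff+WV\nabla^\perp\ff,\nabla\bg)\,d\mu\\
&\quad+\int\big[(W\nabla\Phi\,\ff,\nabla\bg)-(V\nabla\ff,\nabla\Psi\,\bg)\big]\,d\mu.
\end{split}
\end{equation}

Let $M(z)=\int(\tilde V-\Phi(z))^*W(\tilde V-\Phi(z))\,d\omega_z^D$. Then $0\le M=P[\tilde VW\tilde V]-\Phi^*W\Phi$. By \eqref{poisson} on $D$,
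\[
(M+\Gamma^*W^{-1}\Gamma)(z)=\int(\tilde V-\tilde V(z))W(\tilde V-\tilde V(z))\,d\omega_z^D\le CV(z).
\]
Thus $M\le CV$ and $\|W^{-1/2}\Gamma V^{-1/2}\|\lesssim1$. Together with \eqref{poisson}, this bounds the first line of \eqref{green} by $Cab$.

By \eqref{lap} with $N=W$, we have $-\frac12((\Delta M)e,e)=|W^{1/2}\nabla\Phi\,e|^2$. Then \eqref{lap} with $N=V+sM$ and $\xi=N^{-1}h$ yields
\[
s\int|W^{1/2}\nabla\Phi\,(V+sM)^{-1}h|^2d\mu\le a^2.
\]
Apply Lemma \ref{extrap} at each point, with the inner product given by $V$. It gives $\int|W^{1/2}\nabla\Phi\,\ff|^2d\mu\lesssim a^2$. By symmetry, $\int|V^{1/2}\nabla\Psi\,\bg|^2d\mu\lesssim b^2$. So the second line of \eqref{green} is also $O(ab)$.
\end{proof}

\begin{theorem}\label{hilbert}
For $T=H$ we have $\|X\|\sim\tau_0(X)+\tau_0(X^\dagger)$. In particular, $\|C_bH\|\sim\tau_0(C_bH)$.
\end{theorem}
\begin{proof}
Let $f\in L^2$ and $h=vf$. By Cauchy--Schwarz, $(V^{-1}h,h)(\zeta)\le\int|f|^2d\omega_\zeta$. Apply Lemma \ref{disc} to hyperbolic discs centred at $z_0$ that exhaust the half-plane. Nontangential convergence and Fatou's lemma give
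\[
\int|W^{1/2}(\tilde h-\tilde h(z_0))|^2d\omega_{z_0}\lesssim\int|f|^2d\omega_{z_0}.
\]
Take $z_0=it$, multiply by $t$, and let $t\to\infty$. Since $\tilde h(it)\to0$ and $\pi|W^{1/2}\tilde h|=|Xf|$ on $\R$, we obtain $\|Xf\|\lesssim\|f\|$. The reverse estimate is trivial.
\end{proof}

\section{The conjecture and related examples}

For a Young function $A$, let $\bar A$ be the complementary function and $\ave{\cdot}_{A,Q}$ the normalized Luxemburg norm on $Q$. The condition $\bar A\in B_2$ means that $\int_1^\infty\bar A(t)t^{-3}dt<\infty$. Put
\[
S_{A,B}=\sup_Q\ave{|\psi_1|}_{A,Q}\ave{|\psi_2|}_{B,Q},\qquad T_C=\sup_Q\ave{|\psi_1\psi_2|}_{C,Q}.
\]
The conjecture of \cite{HLO} states that $C_bH$ is bounded if and only if $S_{A,B}+T_C<\infty$ for some $A,B,C$ with $\bar A,\bar B,\bar C\in B_2$. In fact neither of the two conditions is necessary, in any dimension.

\begin{theorem}\label{false}
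There are $b_1\in L^\infty(\R^d)$ and $b_2\in L^\infty_\loc(\R^d)$ such that $C_bT$ is bounded on $L^2$ for every Calder\'on--Zygmund operator $T$, while $S_{A,B}=T_C=\infty$ whenever $\bar A,\bar B,\bar C\in B_2$.
\end{theorem}
\begin{proof}
For $N\ge1$ let $z_N=(10^N,0,\dots,0)$, and put
\[
Q_N=z_N+[0,3N]^d,\qquad E_N=z_N+[0,1]^d,\qquad F_N=z_N+[2N,3N]^d,
\]
\[
b_1=\sum_N1_{E_N},\qquad b_2=\sum_NN^{d/2}1_{F_N}.
\]
Then $C_bT=-b_1Tb_2-b_2Tb_1$. By the size of the kernel, the blocks $1_{Q_N}C_bT1_{Q_N}$ have uniformly bounded Hilbert--Schmidt norms. The squared Hilbert--Schmidt norms of all other blocks sum to at most $C\sum_{N,M}M^{2d}10^{-2d\max(N,M)}<\infty$. Hence $C_bT$ is bounded.

For $Q=Q_N$ we have $|\psi_1|\ge\frac23$ on $E_N$, and $|\psi_2|\gtrsim|Q_N|^{1/2}$ on $E_N\cup F_N$. Since $\ave{1_E}_{A,Q}=1/A^{-1}(|Q|/|E|)$,
\[
S_{A,B}\gtrsim\frac{|Q_N|^{1/2}}{A^{-1}(|Q_N|)B^{-1}(3^d)},\qquad T_C\gtrsim\frac{|Q_N|^{1/2}}{C^{-1}(|Q_N|)}.
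\]
If $\bar A\in B_2$, then $\bar A(t)=o(t^2)$, and so $A^{-1}(t)\le2t/\bar A^{-1}(t)=o(t^{1/2})$. The same holds for $C$. Let $N\to\infty$.
\end{proof}

One could hope to repair the conjecture with other local norms. A uniform bound on the normalized Lebesgue, Orlicz or mixed norms of $\beta$ over $Q\times Q$ is preserved by bi-Lipschitz changes of variable. The last theorem excludes every condition with this invariance. It is based on the Cantor example of \cite{LSU}; see \cite{ALSU} for the instability of two-weight inequalities.

\begin{theorem}\label{unstable}
There are $b_1,b_2\in L^\infty_\loc(\R)$ and a bi-Lipschitz homeomorphism $\Theta$ of $\R$ such that $C_bH$ is bounded on $L^2$ and $C_{b\circ\Theta}H$ is not.
\end{theorem}
\begin{proof}
Starting from $[0,1]$, replace each interval by its two end subintervals of relative length $1/16$, and do this $N$ times. Ancestors and children now refer to this construction. Let $\sigma=\sigma_N$ be the uniform probability density on the last generation.

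Let $I$ have generation less than $N$. On its middle gap, $(H\sigma)'\le-\sigma(I)/|I|^2$. At its centre the contribution of $I$ vanishes by symmetry, so there
\[
|H\sigma|\le\sum_{j\ge0}\frac{\sigma(I^{(j)})}{\frac78|I^{(j+1)}|}\le\frac4{49}\frac{\sigma(I)}{|I|}.
\]
Hence $H\sigma$ has a zero $z_I$ within $|I|/8$ of the centre. At $z_I'=z_I+|I|/8$ we have $|H\sigma|\ge\sigma(I)/(8|I|)$. Let $w$ and $w'$ place the mass $|I|^2/\sigma(I)$ at each $z_I$ and $z_I'$, respectively. Then $\int|H\sigma|^2dw'\ge N/64$. We claim that, uniformly in $N$,
\begin{equation}\label{cantor}
\|H(f\sigma)\|_{L^2(w)}\lesssim\|f\|_{L^2(\sigma)}.
\end{equation}

Let $f_L$ be the $\sigma$-average of $f$ on $L$. Let $\epsilon_L$ be the $L^2(\sigma)$ norm of the martingale difference of $f$ on $L$, or of $1_L(f-f_L)$ in the last generation. Put $\zeta_L=\sum_i16^{-i}(\sum_{R\in\ch^i(L)}\epsilon_R^2)^{1/2}$, so that $\sum_L\zeta_L^2\lesssim\|f\|^2_{L^2(\sigma)}$. If $z$ has distance at least $c|L|$ from $L\cap\operatorname{supp}\sigma$, the martingale expansion gives
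\[
|H(1_L(f-f_L)\sigma)(z)|\lesssim\sigma(L)^{1/2}\zeta_L/|L|.
\]
Since $H\sigma(z_I)=0$, we may replace $f$ by $f-f_I$ at $z_I$. Split the support of $\sigma$ into $I$ and the siblings $L_j$ of the $I^{(j)}$, and telescope $f_{L_j}-f_I$. This gives
\[
\frac{|I|}{\sigma(I)^{1/2}}|H(f\sigma)(z_I)|\lesssim\zeta_I+\sum_{j\ge0}8^{-j}\Big(2^{-j/2}\zeta_{L_j}+\sum_{i=1}^{j+1}2^{-i/2}\epsilon_{I^{(i)}}\Big).
\]
An interval occurs as $L_j$ for at most $2^j$ intervals $I$, and as $I^{(i)}$ for at most $2^i$. Taking $\ell^2$ norms in $I$ proves \eqref{cantor}.

Spread each point mass uniformly over a short interval $J_I$ centred at $z_I$, or over $J_I+|I|/8$, to obtain densities $w_N$ and $w_N'$. By the continuity of the kernel, for short enough $J_I$ both \eqref{cantor} and $\int|H\sigma_N|^2w_N'\gtrsim N$ persist. Set
\[
b_1=\sum_N\sigma_N^{1/2}(\cdot-10^N),\qquad b_2=\sum_Nw_N^{1/2}(\cdot-10^N).
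\]
The summands have bounded $L^2$ norms, and $b_1b_2=0$. As in Theorem \ref{false}, the off-diagonal blocks of $C_bH$ form a Hilbert--Schmidt operator. The diagonal blocks are uniformly bounded by \eqref{cantor} and duality. So $C_bH$ is bounded.

Let $\Theta$ be the identity outside the gaps. In each gap, let it translate $J_I+|I|/8$ onto $J_I$ and be affine on the two remaining pieces. Its slopes lie in $[\frac12,2]$. Composition with $\Theta$ fixes $b_1$ and turns $w_N$ into $w_N'$. Hence $C_{b\circ\Theta}H$ maps the unit vector $\sigma_N^{1/2}(\cdot-10^N)$ to a function of norm at least $c\sqrt N$.
\end{proof}

\end{document}
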